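# THE EXCEPTIONAL SET OF LEAST SQUARES ESTIMATION IN ADAPTIVE STOCHASTIC REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

Let $y_n=\theta^Tx_n+\varepsilon_n$, $\theta\in\mathbb R^p$, $p\ge2$, where the errors are independent standard normal and $x_n$ is an arbitrary function of the past. By theorems of Sternby and Kumar, for $\theta$ outside a Lebesgue null set, the least squares estimator converges, and it is consistent when the smallest eigenvalue of the information matrix diverges. This exceptional set can be nonempty. We determine how large it can be and up to which dimension it can be prescribed. Every set of zero $(p-1)$-dimensional Hausdorff measure is exceptional for some bounded design, whereas some compact set of dimension $p-1$ is exceptional for none. The exceptional set can also be residual, with infinite Hausdorff measure for any given gauge $h$ such that $h(r)/r^p\to\infty$. We then consider the parameters at which the Lai–Wei logarithmic error bound is attained with constant $c$. The largest possible dimension of this set is $2-2c$ for $p=2$, and it is $p-pc/(p-1)$ in every dimension in which the Kakeya maximal conjecture holds.

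**1. Introduction.** Let $p\ge2$ and let $\{y_n\}$ be observed in the model

$$
y_n=\theta^Tx_n+\varepsilon_n,\qquad x_n=\varphi_n(U,y_1,\dots,y_{n-1})\in\mathbb R^p. \tag{1.1}
$$

Here $U$ is an auxiliary variable whose law does not depend on $\theta$. Under $P_\theta$, the $\varepsilon_n$ are i.i.d. $\mathcal N(0,1)$ and independent of $U$. The sequence of measurable maps $\{\varphi_n\}$ is called a *design*, and $\mathcal F_n:=\sigma(U,y_1,\dots,y_n)$. Autoregressions that are linear in the parameter, systems under adaptive control and sequential experiments all have this form.

Let $\lambda_n$ and $\Lambda_n$ be the smallest and largest eigenvalues of $G_n:=\sum_{k\le n}x_kx_k^T$, and let $G_n^+$ be its Moore–Penrose inverse. The least squares estimator and its normalized squared error are

$$
\widehat\theta_n:=G_n^+\sum_{k\le n}x_ky_k,\qquad W_n(\theta):=(\widehat\theta_n-\theta)^TG_n(\widehat\theta_n-\theta).
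$$

Two kinds of results hold for arbitrary designs. The first kind is valid at every $\theta$. Lai and Wei [10] proved that

$$
W_n(\theta)=O(\log\Lambda_n)\quad\text{a.s. on }\{\Lambda_n\to\infty\}, \tag{1.2}
$$

which gives consistency when $\log\Lambda_n=o(\lambda_n)$. Examples in [9, 10] show that this condition cannot be replaced by $\lambda_n\to\infty$. Finite-sample upper and lower bounds are given in [1] and [11].

The second kind treats $\theta$ as a Gaussian random vector. Sternby [20] and Kumar [8] (see also [18]) showed in this way that

$$
\widehat\theta_n\text{ converges }P_\theta\text{-a.s., and its limit is }\theta\text{ on }\{\lambda_n\to\infty\}, \tag{1.3}
$$

for Lebesgue almost every $\theta$. We call the set $E$ of parameters at which (1.3) fails the *exceptional set* of the design. Property (1.3) needs no stability or growth condition, and it remains in use in time series and in economic learning [7, 13]. Its drawback is that the argument says nothing more about $E$.

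It was long conjectured that the set of nonconvergence is empty. Nassiri-Toussi and Ren [16] disproved this, and particular feedback laws are therefore still treated by separate pathwise arguments (see, e.g., [12]). This leaves open what $E$ can be. The example of [9] feeds back the past errors, and so requires knowledge of $\theta$, as is pointed out in [7]. One might thus hope that $E$ is always very small. On the other hand, the Bayesian argument does not prevent $E$ from containing an arbitrary null set. We know of no result that decides either question, or that interpolates between the "every $\theta$" of (1.2) and the "almost every $\theta$" of (1.3).

We prove the following, where $\dim$ denotes Hausdorff dimension.

- The dimension below which $E$ can be prescribed is exactly $p-1$. Every set $N$ with $\mathcal H^{p-1}(N)=0$ lies in the exceptional set of some design. Some compact set of dimension $p-1$ lies in none.
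- No smallness statement in terms of Hausdorff measures or Baire category improves on "Lebesgue null." For any gauge $h$ with $h(r)/r^p\to\infty$, some design has $E$ residual and $\mathcal H^h(E)=\infty$.
- For $c>0$, let

$$
E_c:=\Big\{\theta:\ P_\theta\Big(\Lambda_n\to\infty,\ \limsup_n\frac{W_n(\theta)}{\log\Lambda_n}\ge c\Big)>0\Big\}, \tag{1.4}
$$

  and let $\Delta_p(c)$ be the supremum of $\dim E_c$ over all designs. Then $E_c$ is empty for $c>p-1$, and for $0<c\le p-1$,

$$
\frac p{p-1}(p-1-c)\le\Delta_p(c)\le\min\Big\{p-c,\ \frac{p+2}p(p-1-c)\Big\}. \tag{1.5}
$$

For $p=2$, which includes simple linear regression, (1.5) gives $\Delta_2(c)=2-2c$. All the statements above are unconditional. We also show that the lower bound in (1.5) is the exact value whenever the Kakeya maximal conjecture holds in $\mathbb R^p$. For $p=3$, that conjecture is the main theorem of the recent preprint [17]. For $p\ge4$, our determination of the exact value is conditional.

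Section 2 fixes the notation and introduces a class of designs. The threshold $p-1$ is obtained in Section 3, and large exceptional sets are built in Section 4. In Section 5, we bound the tails of the estimator under a singular distribution of $\theta$ by means of the Nikodym maximal function. We deduce (1.5) in Section 6. The Appendix contains the longest proof, two martingale lemmas and the results quoted from geometric measure theory.

**2. Notation and a class of designs.** Throughout, $C$ denotes a finite constant that may change from line to line.

2.1. *The Gaussian posterior.* Let $\pi_0$ be the $\mathcal N(0,I)$ density and let $Q:=\int P_\theta\,\pi_0(\theta)\,d\theta$. Define

$$
A_n:=I+G_n,\qquad m_n:=A_n^{-1}\sum_{k\le n}x_ky_k,\qquad V_n(\theta):=(\theta-m_n)^TA_n(\theta-m_n).
$$

Completing the square in the likelihood gives, for every design and every $\theta$,

$$
\frac{dP_\theta}{dQ}\Big|_{\mathcal F_n}=\frac{\pi_n(\theta)}{\pi_0(\theta)},\qquad \pi_n(\theta):=(2\pi)^{-p/2}(\det A_n)^{1/2}e^{-V_n(\theta)/2}. \tag{2.1}
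$$

The same identity holds at a stopping time $\tau$ on $\{\tau<\infty\}$. The posterior mean $m_n$ is an $L^2$-bounded $Q$-martingale. With $Z_n:=\sum_{k\le n}x_k\varepsilon_k$, we have

$$
\widehat\theta_n=m_n+G_n^+m_n,\qquad W_n(\theta)=Z_n^TG_n^+Z_n,\qquad V_n(\theta)=|A_n^{-1/2}(Z_n-\theta)|^2. \tag{2.2}
$$

The range of $G_n$ is eventually constant, and from then on $G_n^+$ decreases. Hence $G_n^+$ converges, with limit $0$ on $\{\lambda_n\to\infty\}$. Since $\theta\mapsto P_\theta$ is a measurable kernel, $E$ and $E_c$ are Borel sets.

2.2. *Parallel regression lines.* Write $\theta=(a,b)$ with $a\in\mathbb R^{p-1}$, and let $u_1,\dots,u_{p-1}$ be the standard basis of $\mathbb R^{p-1}$. In *round* $k$, we choose $t_k\in\mathbb R^{p-1}$ from the past and use the $p-1$ regressors $(u_i,t_{k,i})$. We thus observe

$$
Y_k=a+bt_k+e_k,\qquad e_k\text{ i.i.d. }\mathcal N(0,I_{p-1}).
$$

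Bars denote averages over rounds. For $k\ge2$, let

$$
d_k:=t_k-\bar t_{k-1},\qquad v_k:=Y_k-\bar Y_{k-1}=bd_k+e_k-\bar e_{k-1}.
$$

Let $S_n:=\sum_{k\le n}|t_k-\bar t_n|^2$ and, when $S_n>0$, let $\widehat b_n$ be the least squares slope after $n$ rounds. The usual updating formulas give

$$
S_n=\sum_{k=2}^n(1-k^{-1})|d_k|^2,\qquad S_n\widehat b_n=\sum_{k=2}^n(1-k^{-1})\langle d_k,v_k\rangle, \tag{2.3}
$$

and we also have

$$
S_n(\widehat b_n-b)=\sum_{k\le n}\langle t_k-\bar t_n,e_k\rangle. \tag{2.4}
$$

The quadratic form of $G_{(p-1)n}$ at $(\alpha,\beta)$ is $n|\alpha+\beta\bar t_n|^2+S_n\beta^2$. Therefore, when $\{t_k\}$ is bounded, $\lambda_n\to\infty$ if and only if $S_n\to\infty$.

**3. Prescribing the exceptional set.** Each of the two assertions in (1.3) can be made to fail on any sufficiently thin set.

PROPOSITION 3.1. *Let $N\subset\mathbb R^p$ satisfy $\mathcal H^{p-1}(N)=0$. There exist two designs with uniformly bounded regressors under which, for every $\theta\in N$,*

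$$
\limsup_n|\widehat\theta_n|=\infty\qquad P_\theta\text{-a.s.}
$$

*Under the first, $\lambda_n$ is bounded. Under the second, $\lambda_n\to\infty$ $P_\theta$-a.s. for every $\theta\in N$.*

REMARK 3.1. Proposition 3.1 and Remark 3.1 of [6] state that, for bounded conditional variances, $\lambda_n\to\infty$ implies consistency at every $\theta$. For $p\ge2$ this is incompatible with the example in [10] and with the proposition above. We do not use that statement.

Proposition 3.1 is proved in the Appendix. The next result shows that the exponent $p-1$ cannot be increased.

PROPOSITION 3.2. *Let $\nu$ be a compactly supported probability measure on $\mathbb R^p$ such that*

$$
\nu(\{x:\operatorname{dist}(x,\ell)\le r\})\le Cr^{p-1}\qquad\text{for every line }\ell\text{ and every }r>0. \tag{3.1}
$$

*Then $\nu(E)=0$ for every design. Consequently, there is a compact set of dimension $p-1$ that is not contained in the exceptional set of any design.*

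REMARK 3.2. Taking $\nu$ uniform on a ball recovers the theorems of Sternby and Kumar in the model (1.1).

PROOF OF PROPOSITION 3.2. By (3.1), the projections of $\nu$ on hyperplanes have uniformly bounded densities. Let $\alpha_n:=1+\lambda_n$. Projecting the ellipsoid $\{V_n\le u^2\}$ along its longest axis gives

$$
\nu(V_n\le u^2)\le Cu^{p-1}(\alpha_n/\det A_n)^{1/2}.
$$

We sum over the shells $\{l\le V_n^{1/2}<l+1\}$. Since $\pi_0$ is bounded below on the support of $\nu$, we get

$$
\int_{\{V_n\ge z\}}\frac{\pi_n}{\pi_0}\,d\nu\le C\alpha_n^{1/2}e^{-z/4},\qquad z\ge0. \tag{3.2}
$$

Let $Q_\nu:=\int P_\theta\,\nu(d\theta)$. By (2.1), its density with respect to $Q$ on $\mathcal F_n$ is $L_n:=\int(\pi_n/\pi_0)\,d\nu$. By (3.2), $0<L_n\le C\alpha_n^{1/2}$.

We first consider the event that $\lambda_n$ is bounded. For $F\in\mathcal F_n$ and $K\ge1$,

$$
Q_\nu\big(F\cap\{\sup\nolimits_k\alpha_k\le K\}\big)\le Q_\nu\big(F\cap\{\alpha_n\le K\}\big)\le CK^{1/2}Q(F).
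$$

By the monotone class theorem, the inequality between the outer terms extends to all $F\in\mathcal F_\infty$. Since $m_n$ converges $Q$-a.s., it converges $Q_\nu$-a.s. on $\{\sup_n\lambda_n<\infty\}$.

We next consider $\{\lambda_n\to\infty\}$. Give $\theta$ the prior $\nu$ and let $\nu_n$ be the posterior. The process $1/L_n$ is a positive $Q_\nu$-martingale, so $\inf_nL_n>0$ a.s. Since $V_n(\theta)\ge\alpha_n|\theta-m_n|^2$, (3.2) gives

$$
\nu_n\big(|\theta-m_n|>\alpha_n^{-1/4}\big)\le CL_n^{-1}\alpha_n^{1/2}\exp(-\alpha_n^{1/2}/4)\to0.
$$

All the $\nu_n$ are carried by one compact set. Therefore $m_n-\mathbb E(\theta\mid\mathcal F_n)\to0$ and $\operatorname{Var}(\theta\mid\mathcal F_n)\to0$. By martingale convergence, $\operatorname{Var}(\theta\mid\mathcal F_\infty)=0$ and $m_n\to\mathbb E(\theta\mid\mathcal F_\infty)=\theta$ a.s. on this event.

Now (2.2) and Fubini's theorem give $\nu(E)=0$. The last assertion follows from Theorem A.1. $\square$

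**4. Large exceptional sets.** By Proposition 3.2, large sets cannot be prescribed at will. Nevertheless, $E$ may be as large as a null set can be. A *gauge* is a continuous increasing function $h$ with $h(0)=0$.

PROPOSITION 4.1. *Let $h$ be a gauge with $h(r)/r^p\to\infty$ as $r\to0$. There exist a design with uniformly bounded regressors, for which $\lambda_n\to\infty$ on every trajectory, and a dense $G_\delta$ set $N$ with $\mathcal H^h(N)=\infty$, such that $\limsup_n|\widehat\theta_n|=\infty$ $P_\theta$-a.s. for every $\theta\in N$.*

REMARK 4.1. With $h(r)=r^p\log(1/r)$ near $0$, we get $\dim E=p$. By (2.2), the Bayes estimator $m_n$ is also unbounded on $N$. This is a finite-dimensional counterpart of Freedman's theorem [4] that Bayes estimators are inconsistent on a residual set.

PROOF OF PROPOSITION 4.1. We use the designs of Section 2.2 with each $t_k$ a multiple of $u_1$. Only first coordinates then enter $\widehat b_n$, and we denote them by $a,t_k,Y_k,e_k$.

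By the law of the iterated logarithm, there are integers $M_j$ such that

$$
P\Big(\max_{1\le i\le M_j}\sqrt i\,|\bar e_i|\le j^2+1\Big)\le2^{-j}. \tag{4.1}
$$

Choose integers $l_j\ge2$ with $2^{l_j}\ge j\sqrt{M_j}$. Then choose positive integers $k_j$ recursively, with $n_j:=j^24^{k_j}$, so that $k_j>k_{j-1}+l_{j-1}$, $n_j\ge3M_{j-1}n_{j-1}$ and

$$
h(r)\ge j\,2^{l_1+\dots+l_j}r^p\qquad\text{for }r\le2^{-k_j}. \tag{4.2}
$$

Let $\tilde a_j$ be a point of $2^{-k_j}\mathbb Z$ nearest to $\bar Y_{n_j}$. Let $\sigma_j$ be the first $n\in[n_j,M_jn_j]$ with $\sqrt n\,|\bar Y_n-\tilde a_j|\ge j^2$, and let $\sigma_j=M_jn_j$ if there is none. The design is

$$
t_k=\sigma_j^{-1/2}\quad(\sigma_j<k\le2\sigma_j),\qquad t_k=-\sigma_j^{-1/2}\quad(2\sigma_j<k\le3\sigma_j),
$$

with $t_k=0$ in all other rounds. Then $S_{3\sigma_j}=2j$, so $\lambda_n\to\infty$. For $n_j\le n\le\sigma_j$, we have $\bar t_n=0$ and $\bar Y_n=a+\bar e_n$.

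Let $J(a):=\{j:\operatorname{dist}(a,2^{-k_j}\mathbb Z)<2^{-k_j-l_j}\}$, and let $N$ be the set of $\theta$ for which $J(a)$ is infinite. This is a dense $G_\delta$ set. Fix $\theta\in N$.

The sequence $\{\sqrt{in_j}\,\bar e_{in_j}\}_i$ has the same law as $\{\sqrt i\,\bar e_i\}_i$. By (4.1) and the Borel–Cantelli lemma, a.s. for all large $j$,

$$
|\bar e_{n_j}|<2^{-k_j}/4,\qquad\max_{n_j\le n\le M_jn_j}\sqrt n\,|\bar e_n|>j^2+1.
$$

For such $j$ in $J(a)$, the first inequality gives $|\tilde a_j-a|<2^{-k_j-l_j}\le(M_jn_j)^{-1/2}$. The second then shows that the threshold defining $\sigma_j$ is reached. Hence

$$
\sqrt{\sigma_j}\,|\bar e_{\sigma_j}|\ge j^2-1. \tag{4.3}
$$

The variable $\xi_j:=\sigma_j^{-1/2}\sum_{\sigma_j<k\le2\sigma_j}e_k$ is standard normal, so $\xi_j=O(j)$ a.s. By (2.4),

$$
S_{2\sigma_j}(\widehat b_{2\sigma_j}-b)-S_{\sigma_j}(\widehat b_{\sigma_j}-b)=\tfrac12\big(\xi_j-\sqrt{\sigma_j}\,\bar e_{\sigma_j}\big).
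$$

If $\{\widehat b_n\}$ were bounded, the left-hand side would be $O(j)$, which contradicts (4.3).

It remains to estimate $\mathcal H^h(N)$. Let $\nu$ be the law of a point of $[0,1]^p$ whose binary digits are independent and fair, except that the first coordinate has digit $0$ in positions $k_j+1,\dots,k_j+l_j$ for every $j$. Then $\nu(N)=1$. Let $F$ have diameter $r\in(2^{-k_{j+1}},2^{-k_j}]$, and choose $m$ with $2^{-m-1}<r\le2^{-m}$. The set $F$ meets at most $3^p$ dyadic cubes of side $2^{-m}$, each of mass at most $2^{l_1+\dots+l_j-mp}$. By (4.2), $\nu(F)\le6^ph(r)/j$. Since $j\to\infty$ as $r\to0$, we conclude that $\mathcal H^h(N)=\infty$. $\square$

**5. A maximal inequality for the tails of the estimator.** For $0<\eta\le1$, the Nikodym maximal function $g^{**}_\eta(x)$ is the supremum of the averages of $|g|$ over cylinders of length $1$ and radius $\eta$ centered at $x$. For $1<q\le p$, let $q':=q/(q-1)$ and consider the property

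$$
\mathrm{NIK}(q):\quad\forall\epsilon>0\ \ \exists C_\epsilon\ \ \forall\eta,g\qquad\|g^{**}_\eta\|_{L^q(\mathbb R^p)}\le C_\epsilon\,\eta^{1-p/q-\epsilon}\|g\|_{L^q(\mathbb R^p)}.
$$

The cases that we use are recalled in Theorem A.2.

PROPOSITION 5.1. *Assume $\mathrm{NIK}(q)$ and let $0<\epsilon\le1$. Let $\nu$ be a compactly supported probability measure with $\nu(B(x,r))\le Cr^s$ for all $x$ and $r$, where $0<s\le p$. Then, uniformly over all designs, all stopping times $\tau$, all $0<\delta\le1\le R$ and all $z\ge0$,*

$$
\begin{aligned}
&\int P_\theta\big(\tau<\infty,\ 1+\Lambda_\tau\le\delta^{-2},\ z\le V_\tau(\theta)<R^2\big)\,\nu(d\theta)\\
&\qquad\le CR^{2p}e^{-z/2}\min\{\delta^{s-p},\ \delta^{1-p+s/q'-\epsilon}\}.
\end{aligned}\tag{5.1}
$$

PROOF. Let $M(x)$ be the supremum of $\nu(K)/|K|$ over the open ellipsoids $K\ni x$ whose semi-axes lie in $[\delta,R]$, where $|K|$ is the volume. Let

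$$
F:=\{\tau<\infty,\ 1+\Lambda_\tau\le\delta^{-2}\},\qquad K_\tau:=\{\theta:V_\tau(\theta)<R^2\}.
$$

On $F$, the semi-axes of $K_\tau$ lie in $[\delta,R]$, and $|K_\tau|$ is a constant multiple of $R^p(\det A_\tau)^{-1/2}$. By (2.1), the left-hand side of (5.1) is at most

$$
CR^pe^{-z/2}\,\mathbb E_Q\big[1_F\,\nu(K_\tau)/|K_\tau|\big].
$$

On $F$ we have $M\ge\nu(K_\tau)/|K_\tau|$ throughout $K_\tau$, and $\int_{K_\tau}\pi_\tau\ge P(\chi^2_p<1)$. Also, (2.1) gives $\mathbb E_Q[1_F\pi_\tau(x)]=\pi_0(x)P_x(F)\le\pi_0(x)$. Hence

$$
\mathbb E_Q\big[1_F\,\nu(K_\tau)/|K_\tau|\big]\le C\,\mathbb E_Q\Big[1_F\int M\pi_\tau\Big]\le C\int M\pi_0. \tag{5.2}
$$

The last integral does not involve the design. To bound it, let

$$
f(x):=\frac{\nu(B(x,\delta))}{|B(0,\delta)|},\qquad g(x):=\frac{\nu(B(x,2\delta))}{|B(0,2\delta)|}.
$$

Both functions have integral $1$ and are at most $C\delta^{s-p}$. Let $K\ni x$ be an ellipsoid as above and let $K^*$ be its concentric double. Then $K+B(0,\delta)\subset K^*$, so $\nu(K)\le\int_{K^*}f$. Thus $M\le C\delta^{s-p}$, which gives the first bound in (5.1).

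For the second bound, let $\rho(\omega)\in[\delta,4R]$ be the distance from $x$ to the boundary of $K^*$ in the direction $\omega$. Polar coordinates at $x$ give

$$
\int_{K^*}f\le p\,|K^*|\,\sup_\omega\frac1{\rho(\omega)}\int_0^{\rho(\omega)}f(x+t\omega)\,dt.
$$

We have $f(y)\le2^pg(y')$ whenever $|y-y'|\le\delta$. So each line average above is at most $C$ times the average of $g$ over a cylinder of radius $\delta$ and length $\ell$ centered at $x$, where $\ell$ is the power of $2$ in $[2\rho(\omega),4\rho(\omega))$.

By scaling and $\mathrm{NIK}(q)$, the maximal operator over such cylinders has norm at most $C(\ell/\delta)^{p/q-1+\epsilon}$ on $L^q$. We sum this geometric series over $2\delta\le\ell\le16R$ and use $\|g\|_q\le\|g\|_\infty^{1/q'}$. This gives

$$
\|M\|_q\le C(R/\delta)^{p/q-1+\epsilon}\,\delta^{(s-p)/q'}\le CR^p\delta^{1-p+s/q'-\epsilon}.
$$

Hölder's inequality in (5.2) completes the proof. $\square$

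**6. Hausdorff dimension at the logarithmic rate.** We now prove (1.5), beginning with the upper bound.

PROPOSITION 6.1. *For every design, $E_c=\varnothing$ if $c>p-1$. If $0<c\le p-1$ and $\mathrm{NIK}(q)$ holds, then*

$$
\dim E_c\le\min\{p-c,\ q'(p-1-c)\}. \tag{6.1}
$$

REMARK 6.1. By Theorem A.2, we may always take $q'=(p+2)/p$, which gives the upper bound in (1.5). Under the Kakeya maximal conjecture we may take $q'=p/(p-1)$, and (6.1) then coincides with the lower bound in (1.5).

REMARK 6.2. Since $W_n(\theta)\ge\lambda_n|\widehat\theta_n-\theta|^2$, the proposition also controls inconsistency at the boundary of the Lai–Wei condition. Suppose that, with positive $P_\theta$-probability,

$$
\Lambda_n\to\infty,\qquad\liminf_n\lambda_n/\log\Lambda_n\ge\gamma>0,\qquad\limsup_n|\widehat\theta_n-\theta|\ge\eta>0.
$$

Then $\theta\in E_{\gamma\eta^2}$. For $p=2$, such parameters form a set of dimension at most $2-2\gamma\eta^2$, which is empty if $\gamma\eta^2>1$.

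PROOF OF PROPOSITION 6.1. Let $E'_c$ be defined as in (1.4), with $V_n$ in place of $W_n$. We first prove both assertions for $E'_c$. Emptiness for $c>p-1$ is Lemma A.1.

Let $c\le p-1$, and suppose that some $s<\dim E'_c$ exceeds the right-hand side of (6.1). By Theorem A.3, a compact subset of $E'_c$ carries a measure $\nu$ as in Proposition 5.1. Choose $c'\in(0,c)$ and $\epsilon\in(0,1]$ such that

$$
\beta:=c'+\max\{s-p,\ 1-p+s/q'-\epsilon\}>0.
$$

With the stopping times $\tau_j$ of Lemma A.2, define

$$
F_k(\theta):=\bigcup_{j\le2pk}\big\{\tau_j<\infty,\ 1+\Lambda_{\tau_j}\le4^k,\ c'k\log4\le V_{\tau_j}(\theta)<pk\log4\big\}.
$$

Proposition 5.1 with $\delta=2^{-k}$ gives $\int P_\theta(F_k(\theta))\,\nu(d\theta)\le Ck^{p+1}2^{-\beta k}$. Hence, for $\nu$-almost every $\theta$, only finitely many $F_k(\theta)$ occur, $P_\theta$-a.s.

On the other hand, if $4^{k-1}<1+\Lambda_{\tau_j}\le4^k$, then $2^j\le\det A_{\tau_j}\le4^{pk}$, so $j\le2pk$. By Lemmas A.1 and A.2, infinitely many $F_k(\theta)$ therefore occur a.s. on the event defining $E'_c$. That event has positive probability for every $\theta\in E'_c$, which is a contradiction.

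To pass to $E_c$, let $i\ge1$ be an integer and replace $(\theta,x_n)$ by $(\theta/i,ix_n)$. This leaves the observations and $W_n$ unchanged and multiplies $\Lambda_n$ by $i^2$. It replaces $V_n$ by

$$
V_n^{(i)}=|(i^{-2}I+G_n)^{-1/2}(Z_n-i^{-2}\theta)|^2.
$$

For large $n$, the nonzero eigenvalues of $G_n$ exceed some random $\kappa>0$. Since $Z_n$ lies in the range of $G_n$, (2.2) gives

$$
W_n^{1/2}\le\big(1+(i^2\kappa)^{-1}\big)^{1/2}\big((V_n^{(i)})^{1/2}+|\theta|\big).
$$

Thus, if $c'<c$ and $\theta\in E_c$, then for some $i$ the point $\theta/i$ belongs to the set $E'_{c'}$ of the $i$th rescaled design. Hausdorff dimension is invariant under dilations and stable under countable unions. The result follows on letting $c'\uparrow c$. $\square$

PROPOSITION 6.2. *There is a single design, with $|x_n|=1$ for all $n$, such that for every $0<c\le p-1$ the set*

$$
\Big\{\theta:\ \limsup_nW_n(\theta)/\log\Lambda_n\ge c\quad P_\theta\text{-a.s.}\Big\}\subset E_c
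$$

*is residual and has dimension at least $p(p-1-c)/(p-1)$.*

REMARK 6.3. When $\theta$ is known to the designer, logarithmic growth of $W_n$ can be forced by feeding back the errors [9–11]. The design below repeatedly guesses $\theta$ on a grid and feeds back the error relative to the guess.

PROOF OF PROPOSITION 6.2. Let $\{\kappa_j\}$ be a sequence in which every rational number of $(0,1)$, and no other number, appears infinitely often. Set $N_0=l_0=0$. For positive integers $k_j$, put

$$
l_j:=\lceil k_j/(1-\kappa_j)\rceil,\qquad N'_j:=N_{j-1}+pj^24^{k_j},\qquad N_j:=4^{l_j-j}.
$$

For fixed $j$, the ratio $\log(N_j/N'_j)/\log N_j$ tends to $\kappa_j$ as $k_j\to\infty$. We may therefore choose the $k_j$ recursively so that

$$
k_j>jl_{j-1},\qquad N_j>N'_j,\qquad\log(N_j/N'_j)\ge(\kappa_j-1/j)\log N_j. \tag{6.2}
$$

For $N_{j-1}<n\le N'_j$, the design uses each coordinate vector $j^24^{k_j}$ times. The $p$ resulting sample means are rounded to a nearest point $\tilde\theta_j$ of $2^{-k_j}\mathbb Z^p$.

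For $N'_j<n\le N_j$, consider the plane spanned by orthogonal eigenvectors for the two smallest eigenvalues of $G_{n-1}$. The regressor $x_n$ is a measurably chosen unit vector of this plane that is orthogonal to $\widehat\theta_{n-1}-\tilde\theta_j$. Since $\operatorname{tr}G_{n-1}=n-1$, the second smallest eigenvalue is at most $(n-1)/(p-1)$. Hence

$$
\eta_n:=x_n^TG_{n-1}^{-1}x_n\ge(p-1)/(n-1).
$$

Also, $n/p\le\Lambda_n\le n$ for all $n$.

Let $\theta^\circ\in2^{-k_j}\mathbb Z^p$ and work first under $P_{\theta^\circ}$. The event $\{\tilde\theta_j\ne\theta^\circ\}$ has probability at most $2pe^{-j^2/8}$. The quantity $W_n(\theta^\circ)$ is the sum of squares at $\theta^\circ$ minus the minimal sum of squares. At step $n$, the latter increases by $(y_n-\widehat\theta_{n-1}^Tx_n)^2/(1+\eta_n)$. On $\{\tilde\theta_j=\theta^\circ\}$ and for $N'_j<n\le N_j$, the orthogonality gives $y_n-\widehat\theta_{n-1}^Tx_n=\varepsilon_n$. Therefore

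$$
W_n(\theta^\circ)-W_{n-1}(\theta^\circ)=\frac{\eta_n}{1+\eta_n}\,\varepsilon_n^2\ge\frac{p-1}{n+p}\,\varepsilon_n^2.
$$

The sum of the right-hand side over $N'_j<n\le N_j$ has mean at least $(p-1)(\log(N_j/N'_j)-1)$ and variance at most $2p^2/N'_j$. By Chebyshev's inequality,

$$
W_{N_j}(\theta^\circ)\ge(p-1)\log(N_j/N'_j)-p \tag{6.3}
$$

outside an event of $P_{\theta^\circ}$-probability at most $Cj^{-2}$.

Now fix $\theta$. Let $J(\theta)$ be the set of $j$ for which some $\theta^\circ\in2^{-k_j}\mathbb Z^p$ satisfies $|\theta-\theta^\circ|_\infty<2^{-l_j}$. For such $j$, we have $N_j|\theta-\theta^\circ|^2\le p4^{-j}$. The Kullback–Leibler divergence between $P_\theta$ and $P_{\theta^\circ}$ on $\mathcal F_{N_j}$ is thus at most $p4^{-j}/2$. By Pinsker's inequality, (6.3) fails with $P_\theta$-probability at most $Cj^{-2}$. Moreover,

$$
|W_{N_j}(\theta)^{1/2}-W_{N_j}(\theta^\circ)^{1/2}|\le\sqrt p\,2^{-j}.
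$$

If $J(\theta)$ is infinite, the Borel–Cantelli lemma and (6.2) give

$$
\limsup_nW_n(\theta)/\log\Lambda_n\ge(p-1)\limsup_{j\in J(\theta)}\kappa_j\qquad P_\theta\text{-a.s.} \tag{6.4}
$$

For rational $\kappa\in(0,1)$, let $H_\kappa$ be the set of $\theta$ for which $J(\theta)$ contains infinitely many $j$ with $\kappa_j=\kappa$. Each $H_\kappa$ is a dense $G_\delta$ set. On $\bigcap_\kappa H_\kappa$, the right-hand side of (6.4) equals $p-1$. This proves residuality.

Finally, take a point of $[0,1]^p$ with independent fair binary digits, except that all its coordinates have digit $0$ in positions $k_j+1,\dots,l_j$ whenever $\kappa_j=\kappa$. Its law is carried by $H_\kappa$. It gives a dyadic cube of side $2^{-m}$ mass at most $2^{-p\phi(m)}$, where $\phi(m)$ is the number of free positions up to $m$. By (6.2),

$$
\liminf_m\frac{\phi(m)}m\ge\liminf_{j:\,\kappa_j=\kappa}\frac{k_j-l_{j-1}}{l_j}=1-\kappa.
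$$

The mass distribution principle gives $\dim H_\kappa\ge p(1-\kappa)$. For $c<p-1$, let $\kappa\downarrow c/(p-1)$. For $c=p-1$, the dimension bound is trivial. $\square$

## APPENDIX

PROOF OF PROPOSITION 3.1. Each ball in a cover of $N$ supplies a forecast of $v_k$. We combine these forecasts by exponential weights (see [2]); the conversion of covers into betting strategies is in the spirit of Lutz [14]. We then choose the design so that the estimated slope records the gains of the combined forecast. The normalization by an integral comparison and the summation by parts are those of the martingale strong law ([5], Theorem 2.18; see also [6], Proposition 5.2 and Lemma A.3).

*The design.* Since $\mathcal H^{p-1}(N)=0$, there are balls $B(\theta_j,r_j)$, with $\theta_j=(a_j,b_j)$ and $0<r_j\le1/2$, such that $\sum_jr_j^{p-1}<\infty$ and each point of $N$ lies in infinitely many of them. Choose $w_j>0$ with $\sum_jw_j=1$ and $w_jr_j^{1-p}\to\infty$.

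In the setting of Section 2.2, define, for $k\ge2$,

$$
\tilde f_{k,j}:=a_j+b_j\bar t_{k-1}-\bar Y_{k-1},\qquad f_{k,j}:=\tilde f_{k,j}\,1_{\{|\tilde f_{k,j}|\le k^{-2/5}\}},
$$

$$
U_{n,j}:=\sum_{k=2}^n\big(\langle f_{k,j},v_k\rangle-\tfrac12|f_{k,j}|^2\big),\qquad\Phi_n:=\log\sum_jw_je^{U_{n,j}}.
$$

Let $\mu_k$ and $\Gamma_k$ be the mean and the covariance matrix of $f_{k,j}$ when $j$ has the distribution $\{w_j\exp(U_{k-1,j}-\Phi_{k-1})\}_j$. Both are known before round $k$. Let $D_n:=1+\sum_{k=2}^n|\mu_k|^2$. We take $t_1=0$ and

$$
d_k=D_k^{-2/3}\mu_k,
$$

except in *forced* rounds, where $d_k=u_1$. In the first design, only round $2$ is forced. In the second, a round $k=2^l$, $l\ge2$, is also forced if $\max_{2\le i<k}|\widehat b_i|$ exceeds the number of earlier forced rounds.

We have

$$
\sum_k|\mu_k|^2D_k^{-4/3}\le\int_1^\infty x^{-4/3}\,dx=3. \tag{A.1}
$$

Since $\bar t_k-\bar t_{k-1}=d_k/k$, the Cauchy–Schwarz inequality gives $|\bar t_k|\le3$. As $|d_k|\le1$, we get $|t_k|\le4$. In the first design, $S_n\le4$, so $\lambda_n$ is bounded. In the second, if $\{\widehat b_n\}$ is unbounded, then infinitely many rounds are forced and $\lambda_n\to\infty$.

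It thus suffices to fix $\theta\in N$ and to prove that $B:=\{\sup_n|\widehat b_n|<\infty\}$ is $P_\theta$-null. We work on $B$, and $O(\cdot)$ involves a.s. finite random constants that do not depend on $n$, $k$ or $j$. On $B$, only finitely many rounds are forced, so $\sum_k|d_k|^2<\infty$ by (A.1). Almost surely, $|e_k|$, $|v_k|$ and $\sqrt k\,|\bar e_k|$ are all $O(\sqrt{\log k})$.

*Step 1: the gain of the combined forecast is bounded above.* By (2.3) and the Cauchy–Schwarz inequality,

$$
\sum_{k=2}^n\langle d_k,v_k\rangle=S_n\widehat b_n+\sum_{k=2}^nk^{-1}\langle d_k,v_k\rangle=O(1). \tag{A.2}
$$

We have $\mu_k=D_k^{2/3}d_k$ for all large $k$, and $D_k$ is nondecreasing. Summation by parts therefore gives $\sum_{k=2}^n\langle\mu_k,v_k\rangle=O(D_n^{2/3})$. Since $\sum_{k=2}^n|\mu_k|^2=D_n-1$, it follows that

$$
\sup_n\sum_{k=2}^n\big(\langle\mu_k,v_k\rangle-\tfrac12|\mu_k|^2\big)<\infty. \tag{A.3}
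$$

The martingale $\sum_k\langle d_k,e_k\rangle$ converges a.s. on $\{\sum_k|d_k|^2<\infty\}$. So (A.2) also gives

$$
\sum_{k=2}^n\langle d_k,\bar e_{k-1}\rangle=O(1). \tag{A.4}
$$

*Step 2: $\Phi_n$ is bounded above.* If a random variable satisfies $|X|\le\eta\le1$, then

$$
|\log\mathbb Ee^X-\mathbb EX-\tfrac12\operatorname{Var}X|\le C\eta^3.
$$

For large $k$, we apply this to $X=\langle f_{k,j},v_k\rangle-\frac12|f_{k,j}|^2$, with only $j$ random and distributed as above, and with $\eta=k^{-2/5}(1+|v_k|)$. We obtain

$$
\Phi_k-\Phi_{k-1}=\langle\mu_k,v_k\rangle-\tfrac12|\mu_k|^2+\tfrac12(v_k^T\Gamma_kv_k-\operatorname{tr}\Gamma_k)+O\big(k^{-6/5}(\log k)^{3/2}\big).
$$

Since $\operatorname{tr}\Gamma_k\le k^{-4/5}$, the martingale $\sum_k(e_k^T\Gamma_ke_k-\operatorname{tr}\Gamma_k)$ is bounded in $L^2$ and converges. Furthermore,

$$
|v_k^T\Gamma_kv_k-e_k^T\Gamma_ke_k|=O\big(k^{-4/5}(\log k)^{1/2}(|d_k|+|\bar e_{k-1}|)\big),
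$$

which is summable. Together with (A.3), this gives

$$
\sup_n\Phi_n<\infty\qquad\text{a.s. on }B. \tag{A.5}
$$

*Step 3: the balls containing $\theta$ make $\Phi_n$ large.* Let $J:=\{j:\theta\in B(\theta_j,r_j)\}$, which is an infinite nonrandom set. For $j\in J$, let $n_j:=\lfloor r_j^{-2}\rfloor$ and

$$
\delta_{k,j}:=a_j-a+(b_j-b)\bar t_{k-1},\qquad\text{so that}\qquad|\delta_{k,j}|\le4r_j,\quad\tilde f_{k,j}=\delta_{k,j}-\bar e_{k-1}.
$$

For $k\le n_j$, we have $|\tilde f_{k,j}|\le4k^{-1/2}+|\bar e_{k-1}|$. Hence $f_{k,j}=\tilde f_{k,j}$ for $k_0\le k\le n_j$, where $k_0$ is a.s. finite and independent of $j$. Replacing $f_{k,j}$ by $\tilde f_{k,j}$ therefore changes $U_{n_j,j}$ by $O(1)$. Expanding the inner products,

$$
\begin{aligned}
\langle\tilde f_{k,j},v_k\rangle-\tfrac12|\tilde f_{k,j}|^2={}&b\langle\delta_{k,j}-\bar e_{k-1},d_k\rangle-\tfrac12|\delta_{k,j}|^2\\
&+\langle\delta_{k,j},e_k\rangle+\tfrac12\big(|e_k-\bar e_{k-1}|^2-|e_k|^2\big).
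\end{aligned}
$$

The terms on the first line sum to $O(1)$ over $2\le k\le n_j$, by (A.4) and because $\sum_{k\le n_j}|\delta_{k,j}|^2\le16$. For the last term, we use the identity

$$
\sum_{k=2}^n(1-k^{-1})|e_k-\bar e_{k-1}|^2=\sum_{k=1}^n|e_k|^2-n|\bar e_n|^2.
$$

The series $\sum_kk^{-1}(|e_k|^2-(p-1))$ converges a.s., and $|e_k-\bar e_{k-1}|^2-|e_k|^2=O(k^{-1/2}\log k)$. Hence $\sum_{k=2}^nk^{-1}|e_k-\bar e_{k-1}|^2=(p-1)\log n+O(1)$, and

$$
\sum_{k=2}^n\big(|e_k-\bar e_{k-1}|^2-|e_k|^2\big)=(p-1)\log n-n|\bar e_n|^2+O(1).
$$

It follows that, for $j\in J$,

$$
\Phi_{n_j}\ge\log w_j+U_{n_j,j}\ge\log(w_jr_j^{1-p})-T_j-O(1),
$$

where

$$
T_j:=\tfrac12n_j|\bar e_{n_j}|^2+\Big|\sum_{k=2}^{n_j}\langle\delta_{k,j},e_k\rangle\Big|.
$$

The $\delta_{k,j}$ are predictable, so $\mathbb E_\theta T_j\le(p-1)/2+4$. By Fatou's lemma, $\liminf_{j\in J}T_j<\infty$ a.s. Since $w_jr_j^{1-p}\to\infty$, we get $\sup_n\Phi_n=\infty$ a.s. on $B$. In view of (A.5), $P_\theta(B)=0$. $\square$

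LEMMA A.1. *For every design and every $\theta$, $\limsup_nV_n(\theta)/\log\Lambda_n\le p-1$ $P_\theta$-a.s. on $\{\Lambda_n\to\infty\}$.*

PROOF. We use the method of mixtures (see [1]) with a singular weight. Since $p\ge2$,

$$
M_n:=\int\exp\big(z^TZ_n-\tfrac12z^TA_nz\big)\,|z|^{-1}dz
$$

is a positive martingale with $M_0<\infty$, so it is a.s. bounded. Let $R_n:=|A_n^{-1/2}Z_n|$. On the ellipsoid $\{|A_n^{1/2}(z-A_n^{-1}Z_n)|\le1\}$, the exponent is at least $(R_n^2-1)/2$, and $|z|\le(1+R_n)(1+\lambda_n)^{-1/2}$. Hence

$$
\frac{e^{R_n^2/2}}{1+R_n}\le CM_n\Big(\frac{\det A_n}{1+\lambda_n}\Big)^{1/2}\le CM_n(1+\Lambda_n)^{(p-1)/2}.
$$

The lemma follows, because $V_n(\theta)^{1/2}\le R_n+|\theta|$ by (2.2). $\square$

LEMMA A.2. *Let $\tau_j:=\inf\{n\ge0:\det A_n\ge2^j\}$. For every design and every $\theta$, $P_\theta$-a.s. on $\{\Lambda_n\to\infty\}$,*

$$
\limsup_nV_n(\theta)/\log\Lambda_n=\limsup_jV_{\tau_j}(\theta)/\log\Lambda_{\tau_j}.
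$$

PROOF. For $\tau_j\le n<\tau_{j+1}$, we have $A_n\ge A_{\tau_j}$ and $\det A_n<2\det A_{\tau_j}$. Hence $A_n\le2A_{\tau_j}$. By (2.2),

$$
V_n(\theta)^{1/2}\le V_{\tau_j}(\theta)^{1/2}+|H_{n,j}|,\qquad H_{n,j}:=\sum_{k\le n}1_{\{\tau_j<k<\tau_{j+1}\}}A_{\tau_j}^{-1/2}x_k\varepsilon_k.
$$

Since $A_k$ is $\mathcal F_{k-1}$-measurable, so is the indicator. Each coordinate of $H_{n,j}$ is thus a martingale in $n$ with conditionally Gaussian increments and total conditional variance at most $1$. The exponential maximal inequality gives

$$
P_\theta\big(\sup\nolimits_n|H_{n,j}|>j^{1/4}\big)\le2p\exp(-j^{1/2}/(2p)),
$$

which is summable in $j$. The lemma follows, since $j\le p\log_2(1+\Lambda_{\tau_j})$ and $\Lambda_n\ge\Lambda_{\tau_j}$. $\square$

THEOREM A.1 (Shmerkin and Suomala [19]). *For every $p\ge2$, there is a compact subset of $\mathbb R^p$ of Hausdorff dimension $p-1$ that carries a probability measure satisfying (3.1).*

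THEOREM A.2 (Córdoba [3], Wolff [22], Tao [21]). *Property $\mathrm{NIK}((p+2)/2)$ holds in $\mathbb R^p$, by [3] for $p=2$ and by [22] for $p\ge3$. By [21], $\mathrm{NIK}(p)$ is equivalent to the Kakeya maximal conjecture in $\mathbb R^p$. That conjecture states that the maximal average over unit tubes of radius $\eta$ with a given direction maps $L^p(\mathbb R^p)$ to $L^p(S^{p-1})$ with norm $O(\eta^{-\epsilon})$, for every $\epsilon>0$.*

THEOREM A.3 (Frostman; Theorem 8.8 in [15]). *If $F\subset\mathbb R^p$ is a Borel set and $0<s<\dim F$, then some compact subset of $F$ carries a probability measure $\nu$ with $\nu(B(x,r))\le Cr^s$ for all $x$ and $r$.*
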